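\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\til}{\widetilde}
\newcommand{\Fst}{\operatorname{Fst}}
\newcommand{\Lst}{\operatorname{Lst}}
\newcommand{\A}{\mathcal A}
\newcommand{\Cx}{\mathcal C}
\newcommand{\bu}{{\bf u}}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}

\begin{document}

\title{Palindromic fixed points of marked morphisms:\\ a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labb\'e and Pelantov\'a (2016) proved that a primitive marked morphism with a
palindromic fixed point has a power conjugate to a morphism in the class~$\P$
of Hof, Knill and Simon (1995). Their proof relies on the description of
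bispecial factors due to Klouda (2012). We give a short, self-contained proof
which uses neither bispecial factors nor recognizability, and which treats
periodic and aperiodic fixed points together. Its main step is a count of
right special factors. The count shows that a primitive morphism which
preserves the language, and whose images of letters start with distinct
letters, is determined by these first letters and its incidence matrix.
\end{abstract}

\section{Introduction}

In 1995, Hof, Knill and Simon \cite{HKS} used palindromes to construct
discrete Schr\"odinger operators with purely singular continuous spectrum.
Their potentials come from \emph{palindromic} words, that is, infinite words
in which arbitrarily long palindromes occur. To produce such words they
introduced \emph{class $\P$}. It consists of the morphisms of the form
$a\mapsto pq_a$, where $p$ and all the words $q_a$ are palindromes. Fixed
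points of primitive morphisms in this class are palindromic, and they asked
whether the class accounts for all palindromic words generated by primitive
morphisms.

Two examples show how the question should be understood. The Thue--Morse
morphism $0\mapsto01$, $1\mapsto10$ lies outside class $\P$, but its square
$0\mapsto0110$, $1\mapsto1001$ lies inside. The morphism $0\mapsto010$,
$1\mapsto01$, which fixes the Fibonacci word, also lies outside. Moving the
common first letter of its images to the end gives the \emph{conjugate}
morphism $0\mapsto1\cdot00$, $1\mapsto1\cdot0$, which lies inside. One
therefore allows both powers and conjugates.

In 2003, Allouche, Baake, Cassaigne and Damanik \cite{ABCD} settled the
question for periodic words. In 2007, Tan \cite{Tan} settled it for two
letters, where it is enough to take the square of the morphism. On three
letters, Labb\'e \cite{Lab} found a primitive morphism which has a palindromic
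fixed point although none of its powers has a conjugate in class $\P$. Weaker
forms of the question were studied by Harju, Vesti and Zamboni \cite{HVZ}.

Labb\'e and Pelantov\'a obtained a positive answer on every alphabet for
\emph{marked} morphisms. These have one conjugate in which the images of
letters start with distinct letters, and one in which they end with distinct
letters. The purpose of this article is to give a simpler proof of their
theorem.

\begin{theorem}[Labb\'e and Pelantov\'a \cite{LP}]\label{thm:main}
If a primitive marked morphism $\varphi:\A^*\to\A^*$ has a palindromic fixed
point $\bu$, then $\varphi^k$ has a conjugate in class $\P$ for some $k\geq1$.
\end{theorem}

We keep the outer frame of \cite{LP}, which follows Tan in comparing a
morphism with its reversal. The aim is to show that, after passing to a power,
the leftmost conjugate $\sigma$ equals the reversal $\tau$ of the rightmost
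conjugate. In \cite{LP} this is done by constructing long bispecial
palindromes and finding their preimages with a theorem of Klouda \cite{Klo}.
That step depends on the recognizability of primitive morphisms, which goes
back to Moss\'e \cite{Mos}, and periodic fixed points need a separate
argument.

Our proof never takes a preimage. Both $\sigma$ and $\tau$ send right special
factors to right special factors. If $\sigma\neq\tau$, then the $N+1$
morphisms
\[
\tau^N,\quad \sigma\tau^{N-1},\quad \sigma^2\tau^{N-2},\quad\dots,\quad\sigma^N
\]
are distinct, and they produce $N+1$ right special factors of every large
length. This is impossible once $N$ is so large that $\bu$ has at most $Nm$
factors of each length $m$.

The scarcity of special factors in a language of linear complexity has been
used before to bound automorphism groups of subshifts, by Coven and Yassawi
\cite{CY}, Cyr and Kra \cite{CK}, and Donoso, Durand, Maass and Petite
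\cite{DDMP}. We apply the same principle to morphisms. A related rigidity
result, for primitive morphisms with a common fixed point, was derived from
recognizability by Durand \cite{Dur}. None of these results is needed below.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:classP}
and~\ref{sec:fixed} contain known elementary facts, which we prove so that the
article is self-contained. The new argument is in Section~\ref{sec:rigid}, and
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:proof}.
Section~\ref{sec:comments} discusses the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorics on words}

Throughout, $\A$ is an alphabet with $d\geq2$ letters. (On one letter, every
morphism is in class $\P$.) We write $|x|$ for the length of a word $x\in\A^*$
and $\til{x}$ for its \emph{reversal}, that is, $x$ read backwards. A word
with $x=\til{x}$, possibly empty, is a \emph{palindrome}.

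The \emph{language} $\L(\bu)$ of an infinite word $\bu=u_0u_1u_2\cdots$ is the
set of its finite factors. It is \emph{closed under reversal} if it contains
$\til{x}$ whenever it contains $x$. The word $\bu$ is \emph{uniformly
recurrent} if each factor occurs in all sufficiently long factors. In that
case every factor can be extended by a letter on either side within $\L(\bu)$.

A factor $x$ is \emph{right special} if $xa,xb\in\L(\bu)$ for two distinct
letters $a,b$. Suffixes of right special factors are right special. Let
$\Cx(m)$ denote the number of factors of length $m$. Every factor has at least
one extension to the right, so
\begin{equation}\label{eq:difference}
\Cx(m+1)-\Cx(m)\ \geq\ \text{the number of right special factors of length }m.
\end{equation}

\subsection{Morphisms}

All morphisms $\varphi:\A^*\to\A^*$ in this article send letters to nonempty
words. We write $\varphi\psi$ for $\varphi\circ\psi$. A morphism is
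\emph{primitive} if, for some $r\geq1$, each word $\varphi^r(a)$ with $a\in\A$
contains every letter. Then $|\varphi^j(a)|\to\infty$ as $j\to\infty$, because
$d\geq2$. A \emph{fixed point} is an infinite word $\bu$ with
$\varphi(\bu)=\bu$. We say that $\varphi$ \emph{preserves} a language $\L$ if
$\varphi(\L)\subseteq\L$. A morphism preserves the language of each of its
fixed points.

The entry $(a,b)$ of the \emph{incidence matrix} $M_\varphi$ counts the
occurrences of $a$ in $\varphi(b)$. This matrix determines the lengths
$|\varphi(x)|$, and it determines whether $\varphi$ is primitive. The maps
$\Fst(\varphi),\Lst(\varphi):\A\to\A$ send $a$ to the first and to the last
letter of $\varphi(a)$. We have
\[
M_{\varphi\psi}=M_\varphi M_\psi,\qquad
\Fst(\varphi\psi)=\Fst(\varphi)\Fst(\psi),\qquad
\Lst(\varphi\psi)=\Lst(\varphi)\Lst(\psi).
\]
The \emph{reversal} of $\varphi$ is the morphism
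$\til{\varphi}:a\mapsto\til{\varphi(a)}$. It has the same incidence matrix as
$\varphi$, and $\Fst(\til{\varphi})=\Lst(\varphi)$. For every word $x$, the
word $\til{\varphi}(x)$ is the reversal of $\varphi(\til{x})$.

\subsection{Conjugacy of morphisms}

A morphism $\psi$ is a \emph{left conjugate} of $\varphi$, and $\varphi$ is a
\emph{right conjugate} of $\psi$, if some word $w$ satisfies
\begin{equation}\label{eq:conj}
\varphi(x)\,w=w\,\psi(x)\qquad\text{for all }x\in\A^*.
\end{equation}
Two morphisms are \emph{conjugate} if one is a left conjugate of the other.

It is convenient to conjugate one letter at a time. If all the words
$\varphi(a)$ start with the same letter $c$, the \emph{shift} $S\varphi$ is
obtained by moving this letter to the end of each of them. Thus
$\varphi(x)c=c\,(S\varphi)(x)$. When $w=cw'$, equation \eqref{eq:conj} says
exactly that all $\varphi(a)$ start with $c$ and that
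$(S\varphi)(x)w'=w'\psi(x)$ for all $x$. By induction, the left conjugates of
$\varphi$ are those iterated shifts $S^\ell\varphi$, $\ell\geq0$, which are
defined. Since $S$ is injective, conjugacy is an equivalence relation.
Conjugate morphisms have the same incidence matrix.

The following properties are standard; compare \cite[Lemma~14]{LP}.

\begin{lemma}\label{lem:conj}
Let $\psi$ be a left conjugate of $\varphi$.
\begin{enumerate}
\item For every $k\geq1$, the morphism $\psi^k$ is a left conjugate of
$\varphi^k$.
\item If $\bu$ is uniformly recurrent and one of $\varphi,\psi$ preserves
$\L(\bu)$, then so does the other.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We use induction on $k$. Let $w$ be as in \eqref{eq:conj}. If
$\varphi^k(x)z=z\psi^k(x)$ for all $x$, then
\[
\varphi^{k+1}(x)\,\varphi(z)w=\varphi(z)\,\varphi(\psi^k(x))\,w
=\varphi(z)w\,\psi^{k+1}(x).
\]

2. It suffices to treat $\psi=S\varphi$. Let $c$ be the letter that is moved.
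Given $x\in\L(\bu)$, choose letters $a,b$ with $ax,xb\in\L(\bu)$. The word
$\varphi(x)c=c\psi(x)$ is a prefix of $\varphi(xb)$ and a suffix of
$\psi(ax)$. Hence it lies in $\L(\bu)$, and so do $\varphi(x)$ and $\psi(x)$.
\end{proof}

\subsection{Marked morphisms}

\begin{definition}
A morphism $\varphi$ is \emph{marked} if it has a left conjugate $\varphi_L$
and a right conjugate $\varphi_R$ such that $\Fst(\varphi_L)$ and
$\Lst(\varphi_R)$ are permutations of $\A$.
\end{definition}

Here $\varphi_L$ has no shift and $\varphi_R$ is not a shift. They are
therefore the leftmost and the rightmost conjugate of $\varphi$, and the
definition agrees with \cite[Definition~16]{LP}.

\section{A sufficient condition for having a conjugate in class $\P$}
\label{sec:classP}

If a sequence of shifts leads from a morphism to its reversal, then class $\P$
is met halfway. This fact is contained in \cite[Lemma~20]{LP}. Here is a
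direct proof.

\begin{lemma}\label{lem:middle}
If $\til{\rho}$ is a left conjugate of a morphism $\rho$, then $\rho$ has a
conjugate in class $\P$.
\end{lemma}

\begin{proof}
Write $\til{\rho}=S^\ell\rho$ and put $\rho_i=S^i\rho$ for $0\leq i\leq\ell$.
Let $R$ be the bijection on nonempty words which moves the first letter to the
end, so that $\rho_i(a)=R^i(\rho(a))$. The reversal of $R(y)$ is
$R^{-1}(\til{y})$. Hence, for every letter $a$,
\[
\til{\rho_i(a)}=R^{-i}\bigl(\til{\rho(a)}\bigr)
=R^{-i}\bigl(\rho_\ell(a)\bigr)=\rho_{\ell-i}(a).
\]
If $\ell=2h$, every $\rho_h(a)$ is a palindrome, so $\rho_h$ is in class $\P$
with $p$ empty. If $\ell=2h+1$, then $\rho_h$ has a shift, so $\rho_h(a)=cq_a$
with a letter $c$ independent of $a$. Now $\til{q_a}\,c=\rho_{h+1}(a)=q_ac$.
Thus every $q_a$ is a palindrome, and $\rho_h$ is in class $\P$ with $p=c$.
\end{proof}

\section{Properties of fixed points of primitive morphisms}\label{sec:fixed}

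The first two statements below are classical, see \cite{Que}. The third is
also well known, see \cite[Lemma~22]{LP}.

\begin{lemma}\label{lem:fixed}
Let $\bu$ be a fixed point of a primitive morphism.
\begin{enumerate}
\item The word $\bu$ contains every letter and is uniformly recurrent.
\item There is an integer $N\geq1$ such that $\Cx(m)\leq Nm$ for all $m\geq1$.
\item If $\bu$ is palindromic, then $\L(\bu)$ is closed under reversal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a power of the morphism such that each $\eta(a)$ contains every
letter. For every $j\geq0$, the word $\bu=\eta^j(\bu)$ is a concatenation of
blocks $\eta^j(a)$ with $a\in\A$. In particular it contains every letter. Let
$s_j$ and $t_j$ be the smallest and the largest of the lengths $|\eta^j(a)|$.
Then $s_0=1$ and $s_j\to\infty$.

1. A given factor occurs in the prefix $\eta^j(u_0)$ for some $j$. It then
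occurs in every block $\eta^{j+1}(a)$, and so in every factor of length at
least $2t_{j+1}$.

2. Given $m$, choose $j\geq1$ with $s_{j-1}\leq m<s_j$. A factor of length $m$
starts in some block $\eta^j(a)$ and ends in that block or in the next one,
$\eta^j(b)$. It is determined by $a$, $b$ and its starting position in
$\eta^j(a)$, so $\Cx(m)\leq d^2t_j$. Each word $\eta^j(a)=\eta^{j-1}(\eta(a))$
contains $\eta^{j-1}(b)$ for all letters $b$, which gives $t_{j-1}\leq s_j$.
Therefore
\[
t_j\leq t_1t_{j-1}\leq t_1s_j\leq t_1^2s_{j-1}\leq t_1^2m,
\]
and we may take $N=d^2t_1^2$.

3. By the first statement, each factor $x$ occurs in some palindrome of
$\L(\bu)$. That palindrome also contains $\til{x}$.
\end{proof}

\section{Properties of morphisms with distinct first letters}\label{sec:rigid}

\begin{proposition}\label{prop:rigid}
Let $\bu$ be a fixed point of a primitive morphism, and let $\sigma$ and
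$\tau$ be primitive morphisms preserving $\L(\bu)$. Suppose that
$M_\sigma=M_\tau$ and that $\Fst(\sigma)$ and $\Fst(\tau)$ are the same
permutation $\pi$ of $\A$. Then $\sigma=\tau$.
\end{proposition}

\begin{proof}
The images of distinct letters under $\sigma$ start with distinct letters.
Hence $\sigma$ is injective, since $\sigma(x)$ can be decoded from left to
right. Also, $\sigma$ sends right special factors to right special factors,
since $xb\in\L(\bu)$ implies $\sigma(x)\pi(b)\in\L(\bu)$. The same holds for
$\tau$.

Assume that $\sigma(a)\neq\tau(a)$ for some letter $a$. These two factors of
$\bu$ have the same length and the same first letter, so their longest common
prefix $v$ is nonempty and right special. The words $\sigma^j(v)$ show that
there are arbitrarily long right special factors.

Take $N$ from Lemma~\ref{lem:fixed} and put
\[
\theta_i=\sigma^i\tau^{N-i},\qquad 0\leq i\leq N.
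\]
These morphisms have a common incidence matrix, and they send right special
factors to right special factors.

\medskip
\emph{The morphisms $\theta_i$ are pairwise distinct.} For $i<j$, write
$\theta_j=\sigma^i\sigma\alpha$ and $\theta_i=\sigma^i\tau\beta$, where
$\alpha=\sigma^{j-i-1}\tau^{N-j}$ and $\beta=\tau^{N-i-1}$. Both
$\Fst(\alpha)$ and $\Fst(\beta)$ equal the permutation $\pi^{N-i-1}$. So there
is a letter $b$ for which $\alpha(b)$ and $\beta(b)$ both start with $a$. Then
$\sigma\alpha(b)$ and $\tau\beta(b)$ start with $\sigma(a)$ and $\tau(a)$,
which are different words of equal length. Since $\sigma^i$ is injective,
$\theta_j(b)\neq\theta_i(b)$.

\medskip
\emph{There are at least $N+1$ right special factors of every large length.}
By Lemma~\ref{lem:fixed}, there is $K$ such that each factor of length $K$
contains every letter. Let
\[
m\geq m_0:=K\max_{b\in\A}|\theta_0(b)|.
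\]
Choose a right special factor $z$ with $|z|\geq m$, and let $y$ be its suffix
of length $K$. For each letter $b$, the length $|\theta_i(b)|$ is independent
of $i$. Hence the words $\theta_0(y),\dots,\theta_N(y)$ have a common length,
which is at most $m$. For the same reason, $\theta_i(y)=\theta_j(y)$ forces
$\theta_i(b)=\theta_j(b)$ for every letter $b$ of $y$. As $y$ contains all
letters, this gives $\theta_i=\theta_j$ and so $i=j$.

Now consider the suffixes of length $m$ of the right special factors
$\theta_0(z),\dots,\theta_N(z)$. They are right special, and they are pairwise
distinct because they end with $\theta_0(y),\dots,\theta_N(y)$.

\medskip
By \eqref{eq:difference}, we obtain $\Cx(m)\geq(N+1)(m-m_0)$ for all
$m\geq m_0$. For large $m$ this contradicts $\Cx(m)\leq Nm$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
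Choose $k\geq1$ such that
\begin{equation}\label{eq:k}
\Fst(\varphi_L)^k=\Lst(\varphi_R)^k.
\end{equation}
Both maps are permutations, so $k=d!$ is one possible choice. Put
\[
\sigma=\varphi_L^k,\qquad \rho=\varphi_R^k,\qquad \tau=\til{\rho}.
\]
By Lemma~\ref{lem:fixed}, the word $\bu$ is uniformly recurrent and $\L(\bu)$
is closed under reversal. By Lemma~\ref{lem:conj}, the morphisms $\sigma$ and
$\rho$ are conjugate to $\varphi^k$ and preserve $\L(\bu)$, and $\sigma$ is a
left conjugate of $\rho$. Since $\tau(x)$ is the reversal of $\rho(\til{x})$,
the morphism $\tau$ preserves $\L(\bu)$ too.

Both $\sigma$ and $\tau$ have incidence matrix $M_\varphi^k$, so both are
primitive. By \eqref{eq:k}, the maps $\Fst(\sigma)$ and
$\Fst(\tau)=\Lst(\rho)$ are the same permutation.
Proposition~\ref{prop:rigid} gives $\sigma=\tau$. Thus $\til{\rho}$ is a left
conjugate of $\rho$. By Lemma~\ref{lem:middle}, some conjugate of $\rho$ is in
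class $\P$, and it is also a conjugate of $\varphi^k$.
\end{proof}

\section{Comments and open questions}\label{sec:comments}

\begin{itemize}
\item The proof works for every $k$ satisfying \eqref{eq:k}. If
$\Fst(\varphi_L)=\Lst(\varphi_R)$, the \emph{well-marked} case of
\cite[Proposition~33]{LP}, then $\varphi$ itself has a conjugate in class
$\P$. For a marked morphism on two letters one can always take $k=2$, which is
Tan's exponent. Palindromicity was used only to obtain closure under reversal,
so this weaker hypothesis suffices, as it does in
\cite[Proposition~35]{LP}.

\item The two permutations in Proposition~\ref{prop:rigid} must be equal. The
Thue--Morse morphism and its reversal are different, although they have the
same incidence matrix, both preserve the Thue--Morse language, and the first
letters of each define a permutation.

\item In Theorem~\ref{thm:main}, distinct letters on one side only are not
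enough. Labb\'e's counterexample \cite{Lab} is
$\gamma:a\mapsto aca$, $b\mapsto cab$, $c\mapsto b$. Here $\Fst(\gamma)$ is a
permutation, but $\Fst(\til{\gamma})$ is not.

\item Mas\'akov\'a, Pelantov\'a and Starosta \cite{MPS} answered the question
of Hof, Knill and Simon for codings of non-degenerate symmetric exchanges of
three intervals. As noted in \cite{LP}, the morphisms arising there are not
marked. Can a count of special factors handle that case as well?
\end{itemize}

\end{document}
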